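\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Id}{\operatorname{Id}}

\title[Complete K\"ahler manifolds and second Chern-Ricci curvature]{Complete K\"ahler manifolds with positive second Chern-Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the theorems of Myers and Bishop for the second Chern-Ricci curvature. Let $(X,\omega)$ be a complete K\"ahler manifold with bounded curvature, and suppose that a Hermitian metric comparable to $\omega$ has uniformly positive second Chern-Ricci curvature. Then $\pi_1(X)$ is finite, and the volume of $X$ obeys a sharp bound attained by projective space. If $X$ has bounded geometry, it is compact, hence projective and rationally connected.
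\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive lower bound for the Ricci curvature of a complete K\"ahler manifold has three classical consequences. The manifold is compact, by Myers' theorem \cite{My41}. Its volume is bounded, by Bishop's comparison theorem, and the optimal K\"ahler bound goes back to Fujita \cite{Fu18}. Finally, it is rationally connected, by Campana \cite{Ca92} and Koll\'ar-Miyaoka-Mori \cite{KMM92}.

The third consequence is known to hold under a much weaker hypothesis. Let $g$ be a Hermitian metric on a complex manifold $X$, and let $h$ be a Hermitian metric on $TX$ with Chern curvature $R^h$. The \emph{mean curvature} $\tr_gR^h$ is the Hermitian endomorphism of $TX$ associated with $g^{i\bar j}R_{i\bar jk\bar\ell}$. For $g=h$ it is the second Chern-Ricci curvature $\Ric^{(2)}(g)$. Building on \cite{CDP15}, Yang proved that a \emph{compact} K\"ahler manifold is projective and rationally connected if $\tr_gR^h$ is positive \cite{Ya18}, or only quasi-positive \cite{Ya20b}. Li-Zhang-Zhang \cite{LZZ} proved the converse. There is a parallel characterization by uniform RC-positivity \cite{Ya20a,QSZ26}, and Datar-Seshadri \cite{DS26} derived volume estimates for compact K\"ahler manifolds from an averaged form of that condition.

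All these results assume compactness. The argument of Myers cannot supply it, because $\tr_gR^h$ does not govern the second variation of length. Indeed, for $n\ge2$ the complete homogeneous metric $|dz|^2/|z|^2$ on $\C^n\setminus\{0\}$ has $\Ric^{(2)}=n-1$. We show that the K\"ahler condition restores Myers' theorem.

All manifolds are connected and all metrics are smooth. Two metrics are \emph{comparable} if each is at most a constant multiple of the other. \emph{Bounded geometry} means bounded curvature and positive injectivity radius. A Hermitian endomorphism is \emph{uniformly quasi-positive} if it is non-negative and there are $\delta,R>0$ such that every ball of radius $R$ contains a ball of radius $\delta$ on which it is at least $\delta\Id$. On a compact manifold this is ordinary quasi-positivity.

\begin{thm}\label{main}
Let $(X,\omega)$ be a complete K\"ahler manifold of bounded geometry, and let $g,h$ be Hermitian metrics comparable to $\omega$. If $\tr_gR^h$ is uniformly quasi-positive, then $X$ is compact. Consequently $X$ is projective, rationally connected and simply connected.
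\end{thm}

\noindent No bounds on the derivatives of $g$ and $h$ are required, and $[\omega]$ need not be a rational class. The case $g=h$ reads as follows.

\begin{cor}\label{ric2}
Let $(X,\omega)$ be a complete K\"ahler manifold of bounded geometry. If some Hermitian metric comparable to $\omega$ has uniformly quasi-positive second Chern-Ricci curvature, then $X$ is a rationally connected projective manifold.
\end{cor}

We deduce Theorem \ref{main} from a sharp volume comparison, which needs no lower bound for the injectivity radius.

\begin{thm}\label{volume}
Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n$ with bounded curvature, and let $\kappa>0$. Suppose that $TX$ has a Hermitian metric $h$ with the following properties.
\begin{enumerate}
\item $h=e^{\psi}h_0$, where $h_0$ is comparable to $\omega$ and $\psi\ge0$.
\item At every point there are tangent vectors $u_1,\dots,u_n$ such that
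\[
\sum_k|u_k|^2_\omega\le n,\qquad \sum_kR^h(u_k,\bar u_k)\ge\kappa\Id .
\]
\end{enumerate}
Then $\pi_1(X)$ is finite, and
\begin{equation}\label{bishop}
|\pi_1(X)|\int_X\omega^n\le\Big(\frac{2\pi(n+1)}{\kappa}\Big)^n .
\end{equation}
\end{thm}

\noindent Condition (2) holds if $\tr_gR^h\ge\kappa\Id$ for a Hermitian metric $g$ with $\tr_g\omega\le n$. With a single nonzero $u_k$ it is a quantitative form of uniform RC-positivity. Every K\"ahler metric on $\PP^n$ gives equality in \eqref{bishop} for a suitable $h$. On a noncompact manifold, positivity must already fail near infinity.

\begin{cor}\label{infinity}
Let $(X,\omega)$ be a complete noncompact K\"ahler manifold of bounded geometry, and let $h$ be comparable to $\omega$. Then the least eigenvalue $\mu$ of $\tr_\omega R^h$ satisfies $\liminf_{x\to\infty}\mu(x)\le0$.
\end{cor}

To explain the proof, suppose first that $\omega$ is the curvature of a line bundle $L$. For independent sections $s_1,\dots,s_N$ of $L^k$, the determinant $\det(s_i(x_j))$ vanishes to order at least about $N^{1+1/n}$ along the small diagonal of $X^N$. Positivity of $TX$ allows only an order $O(kN)$, so $N=O(k^n)$. The principle that positivity bounds vanishing orders or Lelong numbers along a diagonal comes from the algebraicity theorems of Bost, Bogomolov-McQuillan, Campana-P\u aun and Ou \cite{Bo01,BM16,CP19,Ou25}.

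In our setting there is no line bundle. We replace the determinant by the extremal quasi-plurisubharmonic function of a thin tube around a compact piece of the small diagonal. A maximum principle, with constants independent of $N$, shows that this function is negative on $K^N$ for any given compact set $K$. A large deviation estimate bounds the volume of the set where it is negative. The piece of the diagonal may be far larger than $K$, but its size contributes a factor independent of $N$, which disappears on taking $N$-th roots. The estimate uses an exit time of the kind studied by Ross and Witt Nystr\"om \cite{RW17}, and the last step is the analogue of Fujita's bound for the expected vanishing order \cite{Fu18}.

The proof uses the bound on the curvature of $\omega$, and we have not been able to remove it. We expect the following.

\begin{conjecture}
A complete K\"ahler manifold $(X,\omega)$ is compact if some Hermitian metric comparable to $\omega$ has $\Ric^{(2)}\ge\kappa>0$.
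\end{conjecture}

\section{Hermitian metrics on complete K\"ahler manifolds}

We write $dd^c=\sqrt{-1}\p\bar\p$, $\omega=\sqrt{-1}\omega_{i\bar j}dz^i\wedge d\bar z^j$ and $|u|_\omega^2=\omega_{i\bar j}u^i\bar u^j$. The Chern curvature is $R(u,\bar u)=[\nabla_u,\nabla_{\bar u}]$, and $\Delta_g=\tr_gdd^c$. Thus $\omega_{FS}=dd^c\log(1+|z|^2)$ has Ricci curvature $n+1$, and $\int_{\PP^n}\omega_{FS}^n=(2\pi)^n$. Open geodesic balls of $\omega$ are denoted by $B(x,r)$. For a $(1,0)$-vector $v$, we write $\exp_xv$ for the exponential of $v+\bar v$.

We use the following standard facts.

\begin{lemma}\label{charts}
Let $(X,\omega_0)$ be a complete K\"ahler manifold with bounded curvature, and let $\eps>0$. There is a K\"ahler metric $\omega$ with $(1-\eps)\omega_0\le\omega\le\omega_0$ and the following properties.
\begin{enumerate}
\item For each $x\in X$ there is a locally biholomorphic map $\pi_x$ from the unit ball $\B\subset\C^n$ to $X$, with $\pi_x(0)=x$, such that $\pi_x^*\omega=dd^cp_x$ is comparable to the Euclidean metric and $p_x$ is bounded in every $C^k$ norm. All bounds are uniform in $x$.
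\item There is a smooth exhaustion function $\sigma\ge0$ on $X$ with bounded gradient and bounded Hessian.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the K\"ahler-Ricci flow for a short time and rescale. By Shi \cite{Sh97}, all covariant derivatives of the curvature become bounded. The maps $\pi_x$ are then the quasi-coordinates of \cite{WY20}, and the potentials $p_x$ exist after shrinking and rescaling the balls. For (2), see \cite{Sh97,Ta10}.
\end{proof}

We call the maps $\pi_x$ \emph{charts}, although they need not be injective. By lifting paths, $B(x,r)\subset\pi_x(\{|z|<Cr\})$ for small $r$, uniformly in $x$.

The next examples show the role of the hypotheses of Theorem \ref{volume}.

\begin{example}
Let $\omega$ be any K\"ahler metric on $\PP^n$, and let $a$ be the area of a line. Since $T\PP^n$ is stable, \cite{UY86} gives a metric $h$ with $\tr_\omega R^h=\kappa\Id$. Integration shows that $\kappa=2\pi(n+1)/a$, so \eqref{bishop} is an equality.
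\end{example}

\begin{example}
On flat $\C^n$, the metric $h=e^{-|z|^2}\omega$ has $\tr_\omega R^h=n\Id$. So the lower bound on $\psi$ is necessary.
\end{example}

\begin{example}
On $\C$, put $t=2+\log(1+|z|^2)$ and $\omega_1=\omega_{FS}-dd^c\log t$. This is a complete metric with bounded curvature and one cusp. The metric $h_1=t\,|dz|^2/(1+|z|^2)$ has curvature form $\omega_1$, and $h_1=e^\psi\omega_1$ with $\psi\ge0$. On $\C\times\PP^{n-1}$, take $\omega=\omega_1+\eps\omega_{FS}$ and $h=e^\psi\omega$. Then $\tr_\omega R^h\ge\Id$ for small $\eps$. So Theorem \ref{volume} applies to noncompact manifolds in every dimension.
\end{example}

\section{A maximum principle along the small diagonal}

In this section and the next, $\omega$ has the properties in Lemma \ref{charts}. We give $X^N$ the product K\"ahler form $\Omega$. A function $\varphi$ is \emph{$\Omega$-psh} if its sum with each local potential of $\Omega$ is plurisubharmonic.

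Assume that $h$ satisfies (1) and (2) of Theorem \ref{volume}. The goal of this section is the following estimate. None of its constants depends on $N$ or $S$.

\begin{thm}\label{maxprinciple}
Let $\lambda>n/\kappa$. There are a constant $C_0\geq1$, a compact set $F_\ell\subset X$ for each $\ell>0$, and constants $c_K,C_K>0$ for each compact set $K\subset X$, with the following property. Let $S\ge C_0$ and $N\ge1$. Let $\varphi\le0$ be an $\Omega$-psh function on $X^N$ such that
\[
\varphi\le-N\ell\quad\text{on }B(x,C_0e^{-S/2})^N\quad\text{for every }x\in F_\ell .
\]
Then
\[
\frac1N\sup_{K^N}\varphi\le-c_K(\ell-\lambda S-C_0)+C_K .
\]
\end{thm}

The reason is that a cluster of nearby points can be moved holomorphically so that, on average, every point approaches the center. Since the connection of $h$ may be unbounded, we first make a conformal change which creates enough curvature to absorb it.

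\begin{lemma}\label{moving}
Let $\lambda>n/\kappa$. There are a Hermitian metric $\tilde h$ comparable to $h$ and constants $\rho\in(0,1)$, $\delta>0$ such that the following holds. For each $x\in X$ there are a number $b>0$ and holomorphic germs $x_k\colon(\C,0)\to(X,x)$ with $x_k'(0)=u_k$, $1\le k\le n$. Every $v\in T_xX$ with $|v|_{\tilde h}<\rho$ extends to smooth sections $v_k(t)$ of $x_k^*TX$, identically zero if $v=0$, such that:
\begin{enumerate}
\item the curves $y_k(t)=\exp_{x_k(t)}v_k(t)$ are holomorphic, and
\[
\sum_k|y_k'(0)|_\omega^2\le\lambda b-\delta;
\]
\item if $v\ne0$, then at $t=0$
\[
\p_t\log|v_k|^2_{\tilde h}=0,\qquad\sum_k\p_t\p_{\bar t}\log|v_k|_{\tilde h}^2\le-b .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The positive constants $c,C$ below do not depend on $x$, $v$, $\eps$ or $\rho$.

\emph{Step 1: the conformal change.} Let $I\colon(TX,h)\to(TX,\omega)$ be the identity, and put $\tau=|I|^2=\tr_h\omega$. By hypothesis (1), $\tau\le C$ and $\omega$ is comparable to $\tau h$. In particular, $h$ and $\omega$ give comparable norms on endomorphisms. Let $\Gamma=\nabla^h-\nabla^\omega$. At the point $x$ put
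\[
\mathcal Lf=\sum_kf_{i\bar j}u_k^i\bar u_k^j,\qquad q=\sqrt\tau\sum_k|\Gamma(u_k)|^2 .
\]
The section $I$ is holomorphic, $\sum_kR^h(u_k,\bar u_k)\ge0$, and $R^\omega$ is bounded. So the Bochner formula gives
\[
\mathcal L\tau\ge\sum_k|\nabla_{u_k}I|^2-C\tau .
\]
Moreover $|\p_u\tau|\le\sqrt\tau\,|\nabla_uI|$, and $|\nabla_uI|$ is comparable to $\sqrt\tau\,|\Gamma(u)|$. Hence
\[
\mathcal L\sqrt\tau\ge\frac1{4\sqrt\tau}\sum_k|\nabla_{u_k}I|^2-C\ge cq-C .
\]
For $0<\eps<1$ let $\tilde h=e^{-\eps\sqrt\tau}h$, with Chern connection $\tilde\nabla$. Then
\begin{equation}\label{improved}
\sum_kR^{\tilde h}(u_k,\bar u_k)\ge(\kappa-C\eps+c\eps q)\Id,\qquad
|\tilde\nabla_u-\nabla^\omega_u|\le C|\Gamma(u)| .
\end{equation}

\emph{Step 2: the sections.} We work in the chart $\pi_x$. Since $\omega$ is K\"ahler, its geodesic equation involves only Christoffel symbols with three holomorphic indices. Therefore
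\[
\exp_z^{-1}(z+w)=w+Q(z,w),\qquad Q=Q_2+Q_3,
\]
where $Q_2$ is a holomorphic quadratic form in $w$ and $Q_3$ vanishes to third order at $w=0$. Both are smooth in $(z,w)$ with uniform bounds.

If $v=0$, take $x_k(t)=tu_k$ and $v_k=0$. Now let $0<|v|_{\tilde h}<\rho$. Fix $k$, and put
\[
u=u_k,\qquad a=|u|_\omega+|\Gamma(u)|,\qquad\eta=|v|_\omega\le C\rho\sqrt\tau .
\]
Let $w=\exp_0v$. For a vector $\xi$ to be chosen, set
\[
x_k(t)=tu,\qquad y_k(t)=tu+w+t\xi,\qquad v_k(t)=w+t\xi+Q(tu,w+t\xi).
\]
Then $y_k=\exp_{x_k}v_k$ is holomorphic. At $t=0$, in the norm of $\omega$,
\begin{align*}
\tilde\nabla_tv_k&=\xi+O(\eta|\xi|)+O(\eta a),\\
\p_{\bar t}v_k&=O(\eta^2|u|+\eta^2|\xi|),\\
\p_t\p_{\bar t}v_k&=O(\eta^2|u|^2+\eta|u||\xi|+\eta|\xi|^2).
\end{align*}
We choose $\xi$ so that, at $t=0$,
\begin{equation}\label{choice}
\tilde\nabla_tv_k=-\frac{\langle v,\p_{\bar t}v_k\rangle_{\tilde h}}{|v|^2_{\tilde h}}\,v .
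\end{equation}
This is a real affine equation in $\xi$, with linear part $\Id+O(\eta)$ and constant term $O(\eta a)$. For small $\rho$ it has a solution with $|\xi|\le C\eta a$. Equation \eqref{choice} gives $\p_t|v_k|^2_{\tilde h}=0$ at $t=0$. It also follows that
\[
|\tilde\nabla_tv_k|_\omega+|\p_{\bar t}v_k|_\omega\le C\eta^2a,\qquad
|\tilde\nabla_t\p_{\bar t}v_k|_\omega\le C\eta^2a^2 .
\]

\emph{Step 3: the estimates.} For any smooth section, with all norms taken in $\tilde h$,
\[
\p_t\p_{\bar t}|v_k|^2=|\tilde\nabla_tv_k|^2+|\p_{\bar t}v_k|^2
+2\operatorname{Re}\langle\tilde\nabla_t\p_{\bar t}v_k,v_k\rangle-\langle R^{\tilde h}(u,\bar u)v_k,v_k\rangle .
\]
Ratios of lengths in $\tilde h$ and in $\omega$ are comparable. So at $t=0$
\[
\p_t\p_{\bar t}\log|v_k|^2_{\tilde h}\le-\frac{\langle R^{\tilde h}(u,\bar u)v,v\rangle_{\tilde h}}{|v|_{\tilde h}^2}+C\eta a^2,
\qquad|y_k'(0)|_\omega^2\le|u|^2_\omega+C\eta a^2 .
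\]
The sum of the terms $\eta a^2$ over $k$ is at most $C\rho(1+q)$. By \eqref{improved}, assertion (2) holds with
\[
b=\kappa-C\eps+c\eps q-C\rho(1+q),
\]
which does not depend on $v$. Also $\sum_k|y_k'(0)|_\omega^2\le n+C\rho(1+q)$, including when $v=0$. Choose $\eps$ so that $2\delta:=\lambda(\kappa-C\eps)-n>0$. Then choose $\rho$ so that $(\lambda+1)C\rho\le\min(\delta,\lambda c\eps)$. This gives assertion (1), and hence $b>0$.
\end{proof}

We also need a Harnack inequality which is uniform in the number of factors.

\begin{lemma}\label{harnack}
Let $U\subset X$ be open and nonempty, and let $K\subset X$ be compact. There are $c,C>0$ such that, for every $N$ and every $\Omega$-psh function $\varphi\le0$ on $X^N$,
\[
\sup_{K^N}\varphi\le c\sup_{U^N}\varphi+CN .
\]
\end{lemma}

\begin{proof}
Choose $x_0$ and a small $r$ with $B(x_0,r)\subset U$, and put $U_j=B(x_0,jr)$. By iteration, it is enough to prove the inequality with $(K,U)$ replaced by $(U_{j+1},U_j)$.

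Let $y_1,\dots,y_N\in U_{j+1}$. On a minimal geodesic from $y_i$ to $x_0$, choose $y_i'$ with $d(y_i,y_i')\le2r$ and $B(y_i',r)\subset U_j$. Write $y_i'=\pi_{y_i}(w_i)$ with $|w_i|\le Cr<1$. The discs $f_i(\zeta)=\pi_{y_i}(\zeta w_i)$ all map a fixed arc of the unit circle around $1$ into $U_j$. The function
\[
\varphi(f_1(\zeta),\dots,f_N(\zeta))+\sum_ip_{y_i}(\zeta w_i)
\]
is subharmonic near the closed unit disc. Apply the mean value inequality at $\zeta=0$, using $\varphi\le0$ off the arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxprinciple}]
Take $\tilde h,\rho,\delta$ from Lemma \ref{moving}. Choose $\eps_0>0$ such that $\eps_0\,dd^c\sigma\le\frac{\delta}{2n}\omega$, and put $F_\ell=\{\eps_0\sigma\le\ell\}$. Fix $x_0\in X$. Since $\tilde h\ge C^{-1}\omega$, we can take $C_0$ so large that
\[
|v|^2_{\tilde h}\le e^{-S}\ \Longrightarrow\ \exp_xv\in B(x,C_0e^{-S/2}),
\]
and also $C_0>1-\log\rho^2$ and $C_0\ge\eps_0\sigma(x_0)$.

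Choose a positive integer $p$ with $N^{1/p}\le e$. On the total space of $(TX)^{\oplus N}$ put
\[
\beta=\frac1p\log\sum_{i=1}^N|v^i|_{\tilde h}^{2p}.
\]
Then $\max_i\log|v^i|^2_{\tilde h}\le\beta\le\max_i\log|v^i|^2_{\tilde h}+1$. Choose a function $\Theta$ on $[-\infty,\log\rho^2)$ such that:
\begin{itemize}
\item $\Theta(s)=\lambda\max(s+S,0)$ for $s\le\log\rho^2-1$;
\item $\Theta$ is smooth with $\Theta'\ge\lambda$ for $s>-S$;
\item $\Theta(s)\to\infty$ as $s\to\log\rho^2$.
\end{itemize}
On $\{\beta<\log\rho^2\}$ consider
\[
G=\Theta(\beta)+\eps_0\sigma(x),\qquad
H=\frac1N\varphi(\exp_xv^1,\dots,\exp_xv^N)+\ell-G .
\]
We claim that $H\le0$. The function $H$ is upper semicontinuous, $H\le\ell-G$, and $G$ is an exhaustion. So if the claim fails, $H$ has a positive maximum at some point $(x,v^1,\dots,v^N)$. There $\eps_0\sigma(x)<\ell$, so $x\in F_\ell$. If $\beta\le-S$ at this point, the hypothesis on $\varphi$ gives $H\le0$. Hence $\beta>-S$, and $G$ is smooth nearby.

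Apply Lemma \ref{moving} to each $v^i$. We obtain sections $v^i_k$ along the same curves $x_k$, and holomorphic curves $y_k^i$. Let $G_k(t)$ and $\beta_k(t)$ be the values of $G$ and $\beta$ at $(x_k(t),v_k^1(t),\dots,v_k^N(t))$. Up to an additive constant, $G_k$ touches $N^{-1}\varphi(y_k^1,\dots,y_k^N)$ from above at $t=0$. Since $\varphi$ is $\Omega$-psh, the mean value inequality gives
\begin{equation}\label{touch}
\p_t\p_{\bar t}G_k(0)+\frac1N\sum_i|(y_k^i)'(0)|_\omega^2\ge0 .
\end{equation}
The first derivatives of the functions $|v_k^i|^2_{\tilde h}$ vanish at $0$. So $\p_t\beta_k(0)=0$, and $\p_t\p_{\bar t}\beta_k(0)$ is a convex combination of the numbers $\p_t\p_{\bar t}\log|v_k^i|_{\tilde h}^2(0)$ with $v^i\ne0$. The weights do not depend on $k$. Therefore
\[
\sum_k\p_t\p_{\bar t}G_k(0)\le-\Theta'(\beta)\,b+\frac\delta2\le-\lambda b+\frac\delta2 .
\]
Summing \eqref{touch} over $k$ gives $-\lambda b+\delta/2+\lambda b-\delta\ge0$. This contradiction proves the claim.

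Let $U$ be an open neighborhood of $x_0$ contained in $\exp_{x_0}\{|v|_{\tilde h}<\rho/e\}$. For $N$-tuples of such vectors, $\beta\le\log\rho^2-1<0$, so $\Theta(\beta)\le\lambda S$. The claim gives
\[
\varphi\le-N(\ell-\lambda S-C_0)\quad\text{on }U^N.
\]
The set $U$ does not depend on $N$, $S$ or $\ell$, so Lemma \ref{harnack} completes the proof.
\end{proof}

\section{Volume estimates for extremal functions}

No positivity of curvature is assumed in this section. Let $Y=X^N$ and $m=nN$. For a relatively compact open set $E\subset Y$ and $t\ge0$, define
\[
u_{E,t}=\sup\{u:\ u\text{ is $\Omega$-psh on }Y,\ u\le0,\ u|_E\le-t\}.
\]
Since $E$ is open, the upper regularization of $u_{E,t}$ is a competitor. So $u_{E,t}$ is $\Omega$-psh. It takes values in $[-t,0]$ and equals $-t$ on $E$.

The function $u_{E,t}$ has compact support. To see this, take a smooth function $\chi$ with values in $[-1,0]$, equal to $-1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $t\chi\big(R^{-1}\sum_i\sigma(x_i)\big)$ is a competitor for large $R$.

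Let $\nu$ be the measure $\omega^n$ on $X$, and let $V=\nu(X)\in(0,\infty]$. For $\theta>0$ put
\[
Z(\theta)=\int_0^\infty\theta e^{-\theta s}\min\{V,(2\pi s)^n\}\,ds<\infty .
\]
We shall prove the following bound, whose right hand side does not depend on $F$.

\begin{thm}\label{deviation}
Fix $A\ge1$ and $\theta>0$. For large $S$ there are numbers $Z_S$, tending to $Z(\theta)$ as $S\to\infty$, with the following property. Let $F\subset X$ be compact and $a>0$, and put
\[
E_N=\bigcup_{x\in F}B(x,Ae^{-S/2})^N,\qquad\varphi_N=u_{E_N,NaS}.
\]
Then
\[
\limsup_{N\to\infty}\ \nu^{\otimes N}\big(\{\varphi_N<0\}\big)^{1/N}\le e^{\theta a}Z_S .
\]
\end{thm}

For bounded $\Omega$-psh functions, $\MA(u)=(\Omega+dd^cu)^m$ is understood in the sense of Bedford-Taylor \cite{BT82}. The next lemma is well known on compact manifolds; see \cite{DT21} for part (2). We include a proof for functions with compact support.

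\begin{lemma}\label{comparison}
Let $u,v\le0$ be bounded $\Omega$-psh functions on $Y$ with compact support. Then
\begin{enumerate}
\item $\int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u)$;
\item $\int_{\{u<0\}}\MA(u)=\int_{\{u<0\}}\Omega^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a relatively compact open set containing both supports, and let $w=\max(u,v-\eps)$. By Stokes' theorem, $\MA(w)$, $\MA(u)$ and $\Omega^m$ have the same mass on $W$. By locality of the Monge-Amp\`ere operator, $\MA(w)=\MA(u)$ on $\{u>v-\eps\}$ and $\MA(w)=\MA(v)$ on $\{u<v-\eps\}$. Hence
\[
\int_{\{u<v-\eps\}}\MA(v)\le\int_{\{u\le v-\eps\}}\MA(u).
\]
Letting $\eps\to0$ proves (1).

Taking $v=0$ gives one inequality in (2). For the other, it suffices to show that $\MA(u)\ge\Omega^m$ on $\{u=0\}$. This is a local statement. By convolution and Fatou's lemma,
\[
\MA(u)\ge\big(\Omega+(dd^cu)_{ac}\big)^m,
\]
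where the subscript denotes the absolutely continuous part. So it is enough to show that $(dd^cu)_{ac}=0$ almost everywhere on $\{u=0\}$. By using finitely many linear coordinate systems, it is enough to do so for the Euclidean Laplacian $\Delta u$.

Center the coordinates at a point of $\{u=0\}$ which is a density point of this set and at which the measure $\Delta u$ has a finite derivative. On the ball of radius $2r$, the function $-u+C(4r^2-|z|^2)$ is non-negative and superharmonic, with value $4Cr^2$ at the center. By the weak Harnack inequality, the $L^q$ average of $u$ on the ball of radius $r$ is $O(r^2)$ for some $q>1$. Since $\{u<0\}$ has density zero at the center, H\"older's inequality shows that the mean of $u$ on this ball is $o(r^2)$. By Jensen's formula, the derivative of $\Delta u$ at the center is zero.
\end{proof}

Put $\mathcal V(E,t)=\int_{\{u_{E,t}<0\}}\Omega^m$. This quantity is subadditive in $E$.

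\begin{lemma}\label{subadditive}
We have $\mathcal V(E,t)\le\int_{\overline E}\MA(u_{E,t})$. If $\overline E$ is covered by relatively compact open sets $E^1,\dots,E^J$ and $t<t'$, then
\[
\mathcal V(E,t)\le\sum_{j=1}^J\mathcal V(E^j,t').
\]
\end{lemma}

\begin{proof}
Let $u=u_{E,t}$. On a sufficiently small ball in the open set $\{u<0\}\setminus\overline E$, replacing $u$ by its Monge-Amp\`ere balayage \cite[\S9]{BT82} gives another competitor. So $\MA(u)=0$ on this open set. The first assertion now follows from Lemma \ref{comparison}(2).

Let $u_j=u_{E^j,t'}$. Since $-t\le u\le0$, we have $E^j\subset\{u_j<u\}\subset\{u_j<0\}$. By Lemma \ref{comparison},
\[
\int_{E^j}\MA(u)\le\int_{\{u_j<0\}}\MA(u_j)=\mathcal V(E^j,t').
\]
Sum over $j$.
\end{proof}

\begin{lemma}\label{smallball}
Let $N=1$. There is a constant $C$ such that, for all $x\in X$, all $t\ge0$ and all sufficiently small $r$,
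\[
\mathcal V(B(x,r),t)\le\Big(\frac{2\pi(t+C)}{\log r^{-2}-C}\Big)^n .
\]
\end{lemma}

\begin{proof}
Let $u=u_{B(x,r),t}$. The function $w=p_x+u\circ\pi_x$ is plurisubharmonic on $\B$, with oscillation at most $t+C$. The relative extremal function of $\{|z|\le s\}$ in $\B$ is $\max(\log|z|^2/\log s^{-2},-1)$. So this set has Bedford-Taylor capacity $(2\pi/\log s^{-2})^n$ in our normalization, and
\[
\int_{|z|\le s}(dd^cw)^n\le\Big(\frac{2\pi(t+C)}{\log s^{-2}}\Big)^n .
\]
For $s=Cr$, the local biholomorphism $\pi_x$ maps $\{|z|\le s\}$ onto a set containing $\overline{B(x,r)}$. Apply the first assertion of Lemma \ref{subadditive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deviation}]
Put $r=Ae^{-S/2}$. We first consider one ball $B=B(x,3r)$. The functions $u_{B,t}$ on $X$ decrease with $t$, and $u_{B,0}=0$. Define the exit time
\[
T(y)=\sup\{t\ge0:\ u_{B,t}(y)=0\}\in[0,\infty].
\]
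The set $\{T<t\}$ is open and contained in $\{u_{B,t}<0\}$. By Lemma \ref{smallball}, there is a constant $C'$, independent of $x$ and $S$, such that
\begin{align*}
\int_Xe^{-\theta T/S}\,d\nu&=\int_0^\infty\theta e^{-\theta s}\,\nu(\{T<sS\})\,ds\\
&\le\int_0^\infty\theta e^{-\theta s}\min\Big\{V,\Big(\frac{2\pi(sS+C')}{S-C'}\Big)^n\Big\}\,ds=:Z_S .
\end{align*}
By dominated convergence, $Z_S\to Z(\theta)$.

Let $a'>a$, and suppose that $\sum_iT(y_i)>Na'S$. We can then choose $t_i\ge0$ with $u_{B,t_i}(y_i)=0$ and $\sum_it_i\ge Na'S$. The function $\sum_iu_{B,t_i}(x_i)$ on $X^N$ is a competitor for $u_{B^N,Na'S}$. So $u_{B^N,Na'S}(y_1,\dots,y_N)=0$. By Markov's inequality,
\begin{equation}\label{markov}
\nu^{\otimes N}\big(\{u_{B^N,Na'S}<0\}\big)
\le\nu^{\otimes N}\Big(\Big\{\sum_iT(y_i)\le Na'S\Big\}\Big)
\le\big(e^{\theta a'}Z_S\big)^N .
\end{equation}

Now cover $F$ by balls $B(x_j,r)$, $1\le j\le J$. The number $J$ does not depend on $N$, and the sets $B(x_j,3r)^N$ cover $\overline{E_N}$. The measure $\Omega^m$ is a constant multiple of $\nu^{\otimes N}$. So Lemma \ref{subadditive} and \eqref{markov} give
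\[
\nu^{\otimes N}\big(\{\varphi_N<0\}\big)\le J\big(e^{\theta a'}Z_S\big)^N .
\]
Take $N$-th roots, let $N\to\infty$, and then let $a'\to a$.
\end{proof}

\section{The proof of the main theorems}

We now prove Theorem \ref{volume}, and deduce Theorem \ref{main} and Corollary \ref{infinity} from it.

\begin{proof}[Proof of Theorem \ref{volume}]
The hypotheses pass to the universal cover, whose volume is $|\pi_1(X)|$ times that of $X$. So it suffices to prove
\[
V=\int_X\omega^n\le\big(2\pi(n+1)/\kappa\big)^n.
\]
Conditions (1) and (2) remain true when $\omega$ is replaced by a smaller comparable metric. Since $\eps$ in Lemma \ref{charts} is arbitrary, we may assume that $\omega$ has the properties listed there.

Fix a compact set $K\subset X$, numbers $a>\lambda>n/\kappa$, and $\theta>0$. Let $C_0,c_K,C_K$ be as in Theorem \ref{maxprinciple}. Take $S$ so large that Theorem \ref{deviation} applies with $A=C_0$, that $S\ge C_0$, and that
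\[
c_K\big((a-\lambda)S-C_0\big)>C_K .
\]
Put $\ell=aS$, and let $\varphi_N$ be the functions in Theorem \ref{deviation} for $F=F_\ell$. They satisfy the hypothesis of Theorem \ref{maxprinciple}. So $\varphi_N<0$ on $K^N$ for every $N$, and Theorem \ref{deviation} gives
\[
\nu(K)\le e^{\theta a}Z_S .
\]
Let $S\to\infty$, then let $K$ exhaust $X$, and then let $a\to n/\kappa$. We obtain
\begin{equation}\label{final}
V\le e^{\theta n/\kappa}Z(\theta)\qquad\text{for every }\theta>0 .
\end{equation}
Since $Z(\theta)<\infty$, the volume $V$ is finite. Write $V=(2\pi s_0)^n$. Integration by parts gives
\[
Z(\theta)=(2\pi)^n\int_0^{s_0}e^{-\theta s}\,ns^{n-1}ds=V\Big(1-\frac{n}{n+1}s_0\theta+O(\theta^2)\Big).
\]
The terms of first order in $\theta$ in \eqref{final} now give $\frac n{n+1}s_0\le\frac n\kappa$. Thus $s_0\le(n+1)/\kappa$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
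We first spread the positivity by a bounded conformal change. Let $\mu\ge0$ be the least eigenvalue of $\tr_gR^h$, and let $\delta,R$ be as in the definition of uniform quasi-positivity. Choose a smooth function $f$ with $0\le f\le\min(\mu,\delta/2)$ and $f=\delta/2$ on $\{\mu\ge\delta\}$. The increasing limit of the Dirichlet solutions on an exhaustion of $X$ is a smooth function $u$ with
\[
u-\Delta_gu=f,\qquad0\le u\le\delta/2 .
\]
In the charts of Lemma \ref{charts}, $\Delta_g=g^{i\bar j}\p_i\p_{\bar j}$ is uniformly elliptic with bounded coefficients. Consider the chart centered at the center of a $\delta$-ball on which $\mu\ge\delta$. For small uniform constants $c,r>0$, the maximum principle gives $u\ge c(r^2-|z|^2)$ on $\{|z|\le r\}$. Every point of $X$ lies within distance $R$ of such a center. The weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along a chain of charts of bounded length, now gives $\inf_Xu>0$.

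The metric $h'=e^{-u}h$ is comparable to $\omega$, and
\[
\tr_gR^{h'}=\tr_gR^h+(\Delta_gu)\Id\ge(f+\Delta_gu)\Id=u\Id .
\]
So Theorem \ref{volume} applies to $h'$, with $(u_k)$ a fixed small multiple of a $g$-orthonormal basis. Hence $X$ has finite volume. By bounded geometry, the volumes of unit balls are bounded below. So $X$ has finite diameter, and is compact. By Yang's theorem \cite[Theorem 1.1]{Ya20b}, a compact K\"ahler manifold with quasi-positive $\tr_gR^h$ is projective, rationally connected and simply connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinity}]
Suppose that $\mu\ge2\kappa>0$ outside a compact set. Choose a smooth function $f\ge0$ with compact support such that $\mu+f\ge2\kappa$ on $X$. For $\eps>0$ let $u_\eps=(\eps-\Delta_\omega)^{-1}f\in L^2(X)$. This is the increasing limit of the Dirichlet solutions on an exhaustion. By the maximum principle, $0\le\eps u_\eps\le\sup f$, and $u_\eps$ attains its supremum on the support of $f$.

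The manifold $X$ is complete and has infinite volume, so it carries no nonzero $L^2$ harmonic function. By the spectral theorem, $\eps u_\eps\to0$ in $L^2$ as $\eps\to0$. By elliptic estimates the convergence is uniform on the support of $f$, and hence on $X$. Fix $\eps$ with $\eps u_\eps\le\kappa$. The metric $h'=e^{u_\eps}h$ is comparable to $\omega$, and
\[
\tr_\omega R^{h'}\ge(\mu-\Delta_\omega u_\eps)\Id=(\mu+f-\eps u_\eps)\Id\ge\kappa\Id .
\]
By Theorem \ref{volume}, $X$ has finite volume. This is a contradiction.
\end{proof}

\end{document}
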